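# Adaptive Control of Linear Networks with Gain Independent of Network Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a distributed adaptive controller for networks of linear systems with unknown local parameters. Its $\ell_2$-gain from disturbances to states and inputs, learning transients included, is bounded independently of the number of nodes. Apart from bounds on the local data, the only hypothesis is a necessary one: such a gain must be attainable when the parameters are known. Couplings may be strong and nodes may be unstable or unactuated. No stabilizing controller or disturbance bound is given in advance. The controller probes the nodes that a disturbance is about to reach. For localizable networks, any communication that is faster than the plant suffices, and this condition is sharp. On a chain of $N$ nodes with communication at $v$ times the speed of the plant, the logarithm of the optimal adaptive gain is of order $\min\{N,v/(v-1)\}$.

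**Keywords:** adaptive control, distributed control, scalability

## 1. Introduction

Adaptive control of interconnected systems has been an active subject since the 1980s. Ioannou (1986) proved that local adaptive laws tolerate weak coupling, and Gavel and Šiljak (1989) admitted strong coupling under structural conditions. For known parameters, it was later understood how local feedback can maintain its performance as nodes are added (Bamieh et al., 2002; Wang et al., 2018). For unknown parameters, the worst-case gain of the whole learning loop was studied by Didinsky and Başar (1994), Vinnicombe (2004) and Rantzer (2021). For general model sets, however, the known bounds on this gain grow at least exponentially with the state dimension (Ghai et al., 2022). Chen and Hazan (2021) showed that exponential transients cannot be avoided without further structure. This paper asks whether the local structure of a network removes the dependence on its size.

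Several recent works treat parts of the question. Ho and Doyle (2019) give a scalable adaptive scheme and prove stability for small initial uncertainty. Renganathan et al. (2023) describe distributed control with uncertain local dynamics as a long-standing open problem. They obtain $\ell_2$-gain bounds for stable nodes that interact only through their inputs. Zaker et al. (2026) stabilize infinite networks from recorded data under a compositional condition on the interconnection. The closest work is that of Yu et al. (2023), who prove input-to-state stability under large uncertainty and communication delays. Their bound is expressed through the sizes of local neighbourhoods. It presupposes a known disturbance bound, controllability of all candidate models and a bound on the Frobenius norm of the global system matrices. That norm grows with the network when the couplings keep their strength.

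We show that a size-independent gain is achievable for unknown parameters whenever it is achievable for known ones (Theorem 4). To our knowledge this was not known even for centralized controllers. We also determine how fast the nodes of a localizable network must communicate (Theorems 2 and 3). Theorem 3 shows in addition that a controller which leaves the nodes ahead of a disturbance at rest has a gain exponential in the network size. This contrasts with the scalar case, where passive learning gives the optimal peak gain (Ho, 2026).

The controller has some familiar ingredients. Models are selected by their accumulated squared residuals and then used as if correct, as in Rantzer (2021) and Renganathan et al. (2023). Geometrically growing probes appear in Chen and Hazan (2021), and periodic alternation of estimation and control in Miller (2003). Simultaneous probing of non-interfering coordinates goes back to Curtis et al. (1974). The new elements are a spatial profile for the probe amplitudes and an analysis that allows learning to fail at an arbitrary set of nodes.

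Notation and the problem statement occupy Sections 2 and 3. Section 4 describes the controller and proves a general gain bound. This bound is applied to localizable networks in Section 5, where a chain provides the matching lower bound, and to the general case in Section 6. Two perturbation lemmas are collected in an appendix.

## 2. Notation

The Euclidean norm of a vector and the spectral norm of a matrix are written $|\cdot|$. We consider a finite connected undirected graph with $N$ nodes and distance $d(i,j)$. The set $\mathcal N_i=\{j:d(i,j)\le1\}$ has at most $\Delta$ elements, so a ball of radius $k$ has at most $\Delta^k$ nodes.

For $x=(x_i)$, $\|x\|_p$ is the $\ell_p$-norm of $(|x_i|)$. For signals, the norm is taken over both nodes and time. A block matrix $X$ has *range* $k$ if $X_{ij}=0$ whenever $d(i,j)>k$. We put
$$\|X\|_{\rm S}=\max\Big\{\max_i\sum_j|X_{ij}|,\ \max_j\sum_i|X_{ij}|\Big\}.$$
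This norm is submultiplicative and invariant under transposition. By the Schur test it dominates the induced norm $\|X\|_p$ for every $p\in[1,\infty]$.

## 3. Scalable Adaptive Control

Node $i$ has state $x_i\in\mathbb R^n$, input $u_i\in\mathbb R^m$ and dynamics
$$x_i(t+1)=\sum_{j\in\mathcal N_i}\big(A_{ij}x_j(t)+B_{ij}u_j(t)\big)+w_i(t).\tag{1}$$
The local parameter $\theta_i=(A_{ij},B_{ij})_{j\in\mathcal N_i}$ lies in a known compact set $\Theta_i$, in which all blocks have norm at most $M$. The plant $\theta=(A,B)$ is an unknown element of a model set $\mathcal M\subset\Theta:=\prod_i\Theta_i$. The graph is known and the nodes have a common clock. Throughout, let
$$\kappa=2\Delta(M+1).$$
Then $\|A\|_{\rm S}+\|B\|_{\rm S}+1\le\kappa$, and $\|\hat A-A\|_{\rm S}\le\kappa$ for any two models in $\Theta$.

A controller has *speed* $v\ge1$ if $u_i(t)$ is a deterministic function of the states
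$$x_j(s),\qquad 0\le s\le t,\quad d(i,j)\le v(t-s+1).\tag{2}$$
Thus $v=1$ is the speed at which signals travel through the plant. The *gain* $\gamma_p$ of a controller is the least $\gamma$ such that
$$\|x\|_p+\|u\|_p\le\gamma\|w\|_p\tag{3}$$
for all $\theta\in\mathcal M$ and all $w$, when $x(0)=0$. The problem is to bound both speed and gain independently of $N$.

The difficulty is that a node cannot learn before it is excited. One node may amplify a disturbance only moderately while it learns. But the amplified signal then reaches the next node, which has not learned either, and the factors multiply along the path. Probing the next node in advance creates a further signal, which travels on to nodes that have not been probed.

## 4. Probing Ahead of the Disturbance

Fix positive integers $H,L,r$. A *design rule* assigns matrices $F_0(\hat\theta),\dots,F_{H-1}(\hat\theta)$ to each $\hat\theta\in\Theta$. It is used by measuring the state at a time $t_0$ and applying
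$$u(t_0+h)=F_h(\hat\theta)x(t_0),\qquad 0\le h<H.$$
Let $F$ be the stack of the $F_h$ and let $G=[A^{H-1}B\ \cdots\ AB\ \ B]$. We regard both as block matrices, with the $H$ inputs of a node forming one block. Over these $H$ steps the undisturbed plant has the transition matrix
$$\Psi(\theta,\hat\theta)=A^H+GF(\hat\theta).$$

Define the prediction errors along the impulse response of the true plant by
$$E_0=\hat B-B,\qquad E_t=(\hat A-A)A^{t-1}B\quad(t\ge1).$$
We call $\hat\theta$ *$\eta$-accurate* for $\theta$ if $\|E_t\|_{\rm S}\le\eta$ for $0\le t\le L$. This does not require $\hat A$ to be close to $A$.

Given $p$, $v$, $\eta\in(0,1]$, $C_0\ge1$ and $\lambda\in(0,3/4]$, we ask two things of the rule.

**(a)** $F_h(\hat\theta)$ has range $\min\{r,v(h+1)\}$ and $\|F_h(\hat\theta)\|_{\rm S}\le\kappa^r$. Its block row $i$ depends only on the $\hat\theta_j$ with $d(i,j)\le r$.

**(b)** If $\theta\in\mathcal M$ and $\hat\theta\in\Theta$ is $\eta$-accurate for $\theta$, then $\|\Psi(\theta,\hat\theta)^k\|_p\le C_0\lambda^{k-1}$ for all $k\ge1$.

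The controller has further parameters $\rho\in(0,1/(2\kappa)]$ and integers $R\ge D\ge0$, $J\ge1$. Put
$$\omega(d)=\kappa^D\rho^{\max\{d-D,0\}},\qquad g=\kappa/\rho,\qquad \Lambda=6mg^{3L+3}/\eta,\qquad S=m\Delta^{2L+2}.$$
Colour the nodes so that distinct nodes within distance $2L+2$ have different colours. The greedy method needs at most $\Delta^{2L+2}$ colours.

The controller repeats the following four phases with period $T=D+S(L+1)+r+JH$. Time is counted from the start of the period, and data from earlier periods are discarded.

1. **Listen.** Apply $u=0$ for $D$ steps. Node $i$ computes
$$s_i=\max_{k:\,d(i,k)\le R}\omega(d(i,k))\,|x_k(0)|.$$

2. **Probe.** There are $S$ slots of $L+1$ steps, one for each pair of a colour and a coordinate vector $e_q\in\mathbb R^m$. In the first step of slot $l=1,\dots,S$, every node $j$ of that colour applies $u_j=\Lambda^ls_je_q$. All other inputs are zero.

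3. **Estimate.** Node $i$ chooses $\hat\theta_i\in\Theta_i$ to minimize
$$\sum_t\Big|x_i(t+1)-\sum_{j\in\mathcal N_i}\big(\hat A_{ij}x_j(t)+\hat B_{ij}u_j(t)\big)\Big|^2,$$
where $t$ runs over the probing steps. Ties are broken by a fixed rule. Then $u=0$ for $r$ steps, while the estimates are passed on.

4. **Regulate.** Use the design rule with $\hat\theta$ for $J$ successive blocks of $H$ steps.

**Theorem 1.** *Suppose that* (a) *and* (b) *hold and that $R\le v(D+1)$. Define*
$$\Gamma_0=g^{L+1+r}\Lambda^S,\qquad \Gamma_1=\Gamma_0g^{J(r+H)},\qquad \Gamma_2=50C_0\Gamma_1g^{H+r+L+1},\qquad\beta=6\kappa^{2D}\Gamma_2,$$
*and assume that*
$$\alpha:=\kappa^{2D}\Big(3C_0\lambda^{J-1}\Gamma_0+\Gamma_2(\kappa\rho)^{R-D}\Big)\le\tfrac12.\tag{4}$$
*Then the controller has speed $v$. For every $\theta\in\mathcal M$, every $x(0)$ and every $w$, it gives*
$$\max\{\|x(t)\|_p,\|u(t)\|_p\}\le4\beta^2\Big(2^{-t/T}\|x(0)\|_p+\sum_{s<t}2^{-(t-s)/T}\|w(s)\|_p\Big).\tag{5}$$
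*In particular, $\gamma_p\le12\beta^2T$.*

*Remark 1.* None of the constants involves $N$. By the small gain theorem, the loop therefore tolerates unmodelled dynamics up to a size that is independent of $N$. The proof treats each period separately, so (5) remains true if the plant jumps within $\mathcal M$ at multiples of $T$. Small parameter variations inside a period can be treated as unmodelled dynamics.

*Proof.* We first check the speed and then analyse one period. Only the last step concerns several periods.

*Speed.* Probing starts at time $D$ and uses $x(0)$ within distance $R\le v(D+1)$, which (2) allows. Let $t_1\ge D+1$ be the time at which probing ends. The estimate $\hat\theta_k$ is determined by the states in $\mathcal N_k$ up to time $t_1$ and by $x(0)$ within distance $R+1$ of $k$.

A regulating input $u_i(t)$ has $t\ge t_1+r$ and uses estimates within distance $r$. Through them it depends on states up to time $t_1$ within distance $r+1\le v(t-t_1+1)$, and on $x(0)$ within distance $R+r+1\le v(t+1)$. Its dependence on $x(t_0)$ is allowed by (a).

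*An envelope.* Put $X_k=|x_k(0)|$ and $W_k=\sum_{t<T}|w_k(t)|$, and define
$$\sigma_i=\max_k\omega(d(i,k))(X_k+W_k),$$
$$\zeta_i=\max_k\omega(d(i,k))W_k+\max_{k:\,d(i,k)>R}\omega(d(i,k))X_k.$$
An empty maximum is zero. Here $\sigma_i$ is the amplitude that node $i$ ought to use, and $\zeta_i$ is the part of it that the node cannot see. From the definitions,
$$s_i\le\sigma_i\le s_i+\zeta_i,\qquad W_i\le\min\{\sigma_i,\zeta_i\},\qquad \sigma_j\le\rho^{-d(i,j)}\sigma_i.\tag{6}$$
Since $\kappa\ge2$ and $\kappa\rho\le1/2$, we have
$$\sum_{d\ge0}\kappa^d\omega(d)\le3\kappa^{2D},\qquad \sum_{d>R}\kappa^d\omega(d)\le\kappa^{2D}(\kappa\rho)^{R-D}.$$
Replacing maxima by sums and using the Schur test gives
$$\|\sigma\|_p\le3\kappa^{2D}(\|X\|_p+\|W\|_p),\qquad \|\zeta\|_p\le\kappa^{2D}\big(3\|W\|_p+(\kappa\rho)^{R-D}\|X\|_p\big).\tag{7}$$

If $X=W=0$, all signals vanish during the period. Otherwise every $\sigma_i$ is positive, and we write $|y|_\sigma=\max_i|y_i|/\sigma_i$. By (6), a matrix $Y$ of range $k$ satisfies $|Yy|_\sigma\le\rho^{-k}\|Y\|_{\rm S}|y|_\sigma$. Hence
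$$|x(t+1)|_\sigma\le g\max\{|x(t)|_\sigma,|u(t)|_\sigma,1\}.\tag{8}$$

*Bounds that do not depend on learning.* For $t\le D$, induction gives
$$|x_i(t)|\le\kappa^t\max_{k:\,d(i,k)\le t}(X_k+W_k)\le\sigma_i.$$
In slot $l$ we have $|u|_\sigma\le\Lambda^l$. Since $\Lambda\ge g^{L+1}$, induction on $l$ using (8) shows that
$$|x|_\sigma\le g^{L+1}\Lambda^{l-1}\quad\text{at the start of slot }l,\tag{9}$$
and that $|x|_\sigma\le g^{L+1}\Lambda^l$ throughout that slot. Thus $|x|_\sigma\le\Gamma_0$ when regulation begins.

By (a), $|F_h(\theta')y|_\sigma\le g^r|y|_\sigma$ for every $\theta'\in\Theta$. Each block therefore multiplies the bound by at most $g^{r+H}$. For all times $t$ in the period, all block starts $t_0$ and all $\theta'\in\Theta$, we obtain
$$|x(t)|_\sigma,\ \ |u(t)|_\sigma,\ \ |F_h(\theta')x(t_0)|_\sigma\ \le\ \Gamma_1.\tag{10}$$

*Where learning succeeds.* Call node $j$ *informed* if $s_j\ge\sigma_j/2$. By (6), every uninformed node satisfies
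$$\sigma_j\le2\zeta_j.\tag{11}$$
Call node $i$ *good* if all nodes within distance $L+1$ of it are informed.

The residual sequence of $\theta_i$ in phase 3 has Euclidean norm at most $W_i$. By minimality, so has that of $\hat\theta_i$. Subtracting the two sequences shows that at every probing step
$$\big|[(\hat A-A)x+(\hat B-B)u]_i\big|\le2W_i\le2\sigma_i.\tag{12}$$

Let $i$ be good and let $d(i,j)\le L+1$. Consider the slot $l$ in which $j$ probes along $e_q$, at offset $t\in\{0,\dots,L\}$ from its start. Let $y$ be the state that would occur at this time if the probes of this slot were omitted, with the same disturbance. By (8) and (9), $|y|_\sigma\le g^{2L+1}\Lambda^{l-1}$.

The matrix $E_t$ has range $L+1$, and $j$ is the only node of its colour within that distance of $i$. Hence the vector in (12) equals
$$\Lambda^ls_j(E_t)_{ij}e_q+[(\hat A-A)y]_i.$$
The second term has norm at most $g^{2L+2}\Lambda^{l-1}\sigma_i$, so
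$$\Lambda^ls_j|(E_t)_{ij}e_q|\le3g^{2L+2}\Lambda^{l-1}\sigma_i.$$
Now $s_j\ge\sigma_j/2\ge\rho^{L+1}\sigma_i/2$. Inserting the value of $\Lambda$ and summing over $q$ gives
$$|(E_t)_{ij}|\le\eta\kappa^{-L-1}.\tag{13}$$

Define $\theta^\circ\in\Theta$ by $\theta_i^\circ=\hat\theta_i$ at good nodes and $\theta_i^\circ=\theta_i$ elsewhere. This model is used only in the analysis. Block row $i$ of $E_t$ depends on the estimate only through its $i$th component. So the matrices $E_t$ of $\theta^\circ$ satisfy (13) in good rows and vanish in the others. They have at most $\kappa^{L+1}$ nonzero blocks in each row and column. Therefore $\theta^\circ$ is $\eta$-accurate for $\theta$.

*Where learning fails.* During regulation, write
$$u(t_0+h)=F_h(\theta^\circ)x(t_0)+\delta(t_0+h),$$
and let $r'=r+L+1$. By (a), $\delta_i$ vanishes unless some uninformed node $j$ lies within distance $r'$ of $i$. In that case (10), (6) and (11) give
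$$|\delta_i|\le2\Gamma_1\sigma_i\le4\Gamma_1\rho^{-r'}\zeta_j.$$
Hence $\|\delta(t)\|_p\le4\Gamma_1g^{r'}\|\zeta\|_p$. Also $\|w(t)\|_p\le\|\zeta\|_p$ by (6). In the relation
$$x(t_0+H)=\Psi(\theta,\theta^\circ)x(t_0)+\sum_{h<H}A^{H-1-h}\big(B\delta(t_0+h)+w(t_0+h)\big),$$
the sum therefore has norm at most $10\kappa^H\Gamma_1g^{r'}\|\zeta\|_p$. Condition (b) gives $\sum_{k\ge0}\|\Psi(\theta,\theta^\circ)^k\|_p\le5C_0$. After $J$ blocks, using (7), we get
$$\|x(T)\|_p\le C_0\lambda^{J-1}\Gamma_0\|\sigma\|_p+\Gamma_2\|\zeta\|_p\le\alpha\|x(0)\|_p+\beta\sum_{s<T}\|w(s)\|_p.\tag{14}$$

*Iteration.* By (7) and (10), for $t<T$,
$$\max\{\|x(t)\|_p,\|u(t)\|_p\}\le\beta\Big(\|x(0)\|_p+\sum_{s<t}\|w(s)\|_p\Big).$$
The terms with $s\ge t$ have been dropped by causality. Iterating (14) with $\alpha\le1/2$ and applying this estimate in the last period gives (5). The gain bound follows from Young's inequality, since $\sum_{k\ge1}2^{-k/T}\le T/\ln2$. ∎

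## 5. Localizable networks

We say that $\mathcal M=\Theta$ is *localizable at speed $v$*, with constants $H$ and $r_0$, if for every $\theta\in\Theta$ the equation
$$A^H+GF=0\tag{15}$$
has a solution in which $F_h$ has range $\min\{r_0,v(h+1)\}$ and blocks of norm at most $M$. In words, a known plant can remove any disturbance in finite time by local action. This is the locality condition of system level synthesis (Wang et al., 2018), on which Yu et al. (2023) also build.

**Theorem 2.** *Let $\mathcal M=\Theta$ be localizable at speed $v>1$. Then there is a controller of speed $v$ that satisfies* (5) *and*
$$\gamma_p\le\exp\Big(\frac{Cv}{v-1}\Big)\qquad\text{for all }p\in[1,\infty].$$
*The constant $C$ depends only on $n,m,\Delta,M,H,r_0$.*

*Proof.* Equation (15) separates into block columns, and column $j$ involves only the $\theta_k$ with $d(j,k)\le r_0+H$. Its admissible solutions form a nonempty compact convex set. Choose the one of least Euclidean norm. This defines a rule that satisfies (a) with $r=2r_0+H$.

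Take $L=2H$, and let $c$ denote constants with the same dependence as $C$. Let $\hat\theta$ be $\eta$-accurate for $\theta$, and use hats for the matrices computed from $\hat\theta$. Applying (15) to each of the two models gives two expressions for $\Psi=\Psi(\theta,\hat\theta)$:
$$\Psi=G(\hat F-F)=(A^H-\hat A^H)+(G-\hat G)\hat F.$$
Multiplying them,
$$\Psi^2=\big[(A^H-\hat A^H)G+(G-\hat G)\hat FG\big](\hat F-F).$$
Lemma 5 in the Appendix gives $\|\Psi^2\|_{\rm S}\le c\eta$, and clearly $\|\Psi\|_{\rm S}\le c$. So for small $\eta$, condition (b) holds for all $p$ with $C_0=c$ and $\lambda=\sqrt{c\eta}$.

Now put $\rho=\eta=\kappa^{-b}$. There are integers $b_0\ge2$ and $c_1$, with the same dependence as $C$, such that for all $b\ge b_0$ and $J\ge1$,
$$\lambda\le\kappa^{-b/4}\le\tfrac34,\qquad\kappa\rho\le\kappa^{-b/2},\qquad3C_0\Gamma_0\le\kappa^{c_1b},\qquad\Gamma_2\le\kappa^{c_1bJ}.$$
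Choose
$$J=4c_1+9,\qquad D=\Big\lceil\frac{2c_1J+4}{v-1}\Big\rceil,\qquad R=D+2c_1J+4,\qquad b=\max\{b_0,2D\}.$$
Then $R\le vD$. Both terms in the bracket of (4) are at most $\kappa^{-2b}$, so $\alpha\le2\kappa^{-b}\le1/2$. Finally, $T$ and $\ln\beta$ are at most $cv/(v-1)$, and Theorem 1 gives the claim. ∎

**Example 1.** Consider a chain of $N\ge2$ scalar nodes with couplings of unknown sign,
$$\begin{aligned}x_1(t+1)&=u_1(t)+w_1(t),\\ x_{i+1}(t+1)&=a_ix_i(t)+u_{i+1}(t)+w_{i+1}(t),\end{aligned}\qquad a_i\in\{a,-a\},\quad a>1.\tag{16}$$
If the signs are known, the law $u=-Ax$ has speed $1$ and gain at most $1+a$ for every $N$. The model set is therefore localizable at every speed, with $H=r_0=1$. For unknown signs, the next result shows that Theorem 2 has the right dependence on $v$.

**Theorem 3.** *For the chain* (16) *and every $p\in[1,\infty]$, each controller of speed $v\ge1$ has*
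$$\gamma_p\ge a^k,\qquad k=\min\Big\{N-1,\Big\lceil\frac v{v-1}\Big\rceil\Big\},$$
*where $k=N-1$ if $v=1$. Consequently, the logarithm of the optimal gain lies between two positive multiples of $\min\{N,v/(v-1)\}$, with factors that depend only on $a$.*

*Moreover, whatever its speed, a controller has $\gamma_p\ge a^{N-1}$ if it keeps $u_i(t)=0$ as long as $x_j(s)=0$ for all $j\ge i-1$ and $s\le t$.*

*Remark 2.* The last statement covers every law of the form $u_1=0$, $u_{i+1}(t)=-k_i(t)x_i(t)$, however the coefficients $k_i(t)$ are computed. It thus covers deadbeat and linear-quadratic certainty equivalence with any estimator, even a centralized one. The choice of sign in the proof is the usual argument for a scalar plant, as in Ho (2026), repeated at each node.

*Proof.* Let $x(0)=0$ and $w_1(0)=1$, with all other disturbances zero. We may assume that the gain is finite. Taking $w=0$ in (3) then shows that each input is zero when all the states available to it are zero. In particular, $u(0)=0$, and $x_1(1)=1$ is the only nonzero state at time $1$.

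We claim that for $t\ge1$, $x_i(t)\ne0$ implies $i-1\le v(t-1)$. Suppose this holds up to time $t$. If $u_i(t)\ne0$, then (2) gives $i-1\le v(s-1)+v(t-s+1)=vt$ for some $s\le t$. If $x_{i-1}(t)\ne0$, then again $i-1\le vt$. This proves the claim at time $t+1$.

For $2\le i\le k$ we have $i-1<v/(v-1)$, that is, $i-1>v(i-2)$. Hence, whatever the signs,
$$x_i(t)=0\qquad\text{for }t<i\text{ and }1\le i\le k.\tag{17}$$
Under the hypothesis of the last statement, a direct induction on $t$ gives (17) with $k=N-1$.

Fix the $a_j$ with $j>k$ arbitrarily. By (17), the coefficients $a_i,\dots,a_k$ multiply only zeros before time $i$. They therefore have no influence on $x(t)$ or $u(t)$ for $t\le i$. We can thus choose $a_1,\dots,a_k$ in turn so that $a_ix_i(i)\,u_{i+1}(i)\ge0$. Then $|x_{i+1}(i+1)|\ge a|x_i(i)|$, which gives $|x_{k+1}(k+1)|\ge a^k$. Since $\|w\|_p=1$, both lower bounds follow.

The matching upper bound comes from Theorem 2 and from the controller $u=0$, whose gain is at most $Na^{N-1}$. ∎

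## 6. Size-independent gain in the general case

We now drop localizability and all prior knowledge of the parameters except their size. Let $\Theta_i$ contain all local parameters with blocks of norm at most $M$. For $\gamma_0\ge1$, let $\mathcal M(\gamma_0)$ consist of the plants in $\Theta$ for which some causal controller achieves (3) with $p=2$ and $\gamma=\gamma_0$. That controller may be centralized and may depend on the plant.

**Theorem 4.** *Given $n,m,\Delta,M,\gamma_0$, there are finite numbers $v,\beta,T$ with the following property. On every graph, one controller of speed $v$ satisfies* (5) *with $p=2$ for all plants in $\mathcal M(\gamma_0)$. Its gain obeys $\gamma_2\le12\beta^2T$.*

*If every ball of radius $k$ has at most $c_0(1+k)^{c_0}$ nodes, the same holds for all $p\in[1,\infty]$ at once, with constants that also depend on $c_0$.*

*Remark 3.* An adaptive controller is in particular a controller for each individual plant. So for model sets with common local bounds, a size-independent adaptive $\ell_2$-gain is achievable at some fixed speed if and only if the optimal gains for known parameters are uniformly bounded.

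*Remark 4.* Neither controllability of the plant nor stabilizability of the estimate is required. The theorem therefore applies to non-minimal realizations, such as networks of input-output models whose local states consist of past outputs and inputs. In each period, a node solves one convex least-squares problem and evaluates a fixed polynomial in local data. The work per node does not depend on $N$.

*Proof.* We construct a design rule and apply Theorem 1. All constants below depend only on $n,m,\Delta,M,\gamma_0$, unless otherwise indicated.

*A polynomial rule.* Let $\theta\in\mathcal M(\gamma_0)$. Applying (3) to an impulse disturbance shows that from any initial state $\xi$, some input sequence gives
$$\sum_t\big(|x(t)|^2+|u(t)|^2\big)\le\gamma_0^2|\xi|^2.$$
By linear-quadratic theory, the optimal cost is $\xi^\top P\xi$ with $I\preceq P\preceq\gamma_0^2I$, and it is attained by linear feedback. Under this feedback $x^\top Px$ decreases by at least $|x|^2$ per step, hence by at least the fraction $\gamma_0^{-2}$ of its value. Fix $H$ with $\gamma_0^2(1-\gamma_0^{-2})^H\le1/64$. The first $H$ optimal inputs then define a matrix $F_*$ with
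$$\|F_*\|_2\le\gamma_0,\qquad\|A^H+GF_*\|_2\le1/8.$$

This matrix need not be local, so we replace it by a finite number of gradient steps. Note that $\|G\|_{\rm S}\le\kappa^{H+1}$. Put $\nu=\kappa^{2H+2}$ and $K=\lceil32\nu\gamma_0^2\rceil$. For every $\theta\in\Theta$, define
$$Q=I-GG^\top/\nu,\qquad f(G)=-\nu^{-1}G^\top\sum_{l=0}^{K-1}Q^l,\qquad F(\theta)=f(G)A^H.$$
Each $F_h$ is a fixed polynomial in $A,B,A^\top,B^\top$. So (a) holds for a suitable constant $r$ and all $v\ge r$.

We have $0\preceq Q\preceq I$ and
$$\|Q^KG\|_2^2\le\nu\max_{0\le s\le1}s(1-s)^{2K}\le\frac{\nu}{2K}.$$
For $\theta\in\mathcal M(\gamma_0)$, the matrix $\Psi_0:=A^H+GF(\theta)$ equals $Q^KA^H$. Hence
$$\|\Psi_0\|_2\le\|Q^K(A^H+GF_*)\|_2+\|Q^KG\|_2\|F_*\|_2\le\tfrac14.\tag{18}$$

*Accuracy along the impulse response suffices.* Let $\hat\theta\in\Theta$ be $\eta$-accurate for $\theta$, with $L\ge H$ and $\eta$ still to be chosen. Then $\Psi(\theta,\hat\theta)=\Psi_0+GY$, where
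$$Y=F(\hat\theta)-F(\theta)=\big(f(\hat G)-f(G)\big)\hat A^H+f(G)(\hat A^H-A^H).$$
The matrix $Y$ need not be small, but $\|Y\|_2\le c$ for a constant $c$ that does not depend on $L$ or $\eta$. The polynomial $f$ is Lipschitz in $\|\cdot\|_{\rm S}$ on bounded sets. Lemma 5 therefore gives
$$\|YA^tB\|_2\le c_L\eta\qquad\text{for }0\le t\le L-H,\tag{19}$$
where $c_L$ may also depend on $L$.

By (18), $\|Y\Psi_0^kG\|_2\le c\kappa^{H+1}4^{-k}$. Choose a constant $k_0$ such that this bound guarantees
$$\sum_{k>k_0}2^{k+1}\|Y\Psi_0^kG\|_2\le\tfrac14,$$
and set $L=(k_0+2)H$. For $k\le k_0$, use the identity
$$\Psi_0^kG=A^{kH}G+\sum_{l=0}^{k-1}A^{lH}G\,F(\theta)\Psi_0^{k-1-l}G.$$
Each $A^{lH}G$ with $l\le k_0$ consists of matrices $A^tB$ with $t<L-H$, and the factors to its right are bounded. By (19), $\|Y\Psi_0^kG\|_2$ is at most a constant times $\eta$. We can thus fix $\eta>0$ so that
$$\sum_{k\ge0}2^{k+1}\|Y\Psi_0^kG\|_2\le\tfrac12.$$
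Lemma 6 now gives
$$\|\Psi(\theta,\hat\theta)^k\|_2\le(1+8c\kappa^{H+1})2^{-k},\tag{20}$$
which is (b) for $p=2$ with $\lambda=1/2$.

Under the growth assumption, note that $\Psi^k$ has range $(r+H)k$ and that each of its blocks is bounded by (20). So $\|\Psi^k\|_{\rm S}$ is at most a polynomial in $k$ times $2^{-k}$. This gives (b) for all $p$, with $\lambda=3/4$ and a constant $C_0$ that also depends on $c_0$.

*Choice of the remaining parameters.* Take $D=0$ and $\rho=1/(2\kappa)$. Since $\Gamma_0$ depends on neither $J$ nor $R$, we can choose $J$ with $3C_0\lambda^{J-1}\Gamma_0\le1/4$. Since $\Gamma_2$ does not depend on $R$, we can then choose $R$ with $\Gamma_22^{-R}\le1/4$. Now (4) holds, and Theorem 1 applies with $v=\max\{r,R\}$. ∎

## 7. Conclusions

Unknown local parameters do not destroy scalability. By Theorem 4, a bound on the known-parameter gain implies a bound on the gain of a distributed adaptive controller, and neither bound involves the number of nodes. Theorems 2 and 3 identify what this costs: in general the controller must explore ahead of a disturbance, and must communicate faster than the disturbance travels.

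Our constants are very large as functions of the local data, and the controller is not proposed for practical use in its present form. The best dependence on the local data remains open. So does the case of general partial measurements, where a disturbance can travel far before any sensor detects it.

## Appendix: Perturbation bounds

**Lemma 5.** *If $\hat\theta\in\Theta$ is $\eta$-accurate for $\theta\in\Theta$, then*
$$\|\hat A^t\hat B-A^tB\|_{\rm S}\le2\kappa^t\eta\quad(0\le t\le L),$$
$$\|(\hat A^H-A^H)A^tB\|_{\rm S}\le2\kappa^H\eta\quad(0\le t\le L-H).$$

*Proof.* Telescoping gives
$$\hat A^t\hat B-A^tB=\sum_{s=0}^t\hat A^{t-s}E_s,\qquad(\hat A^H-A^H)A^tB=\sum_{s=1}^H\hat A^{H-s}E_{s+t}.$$
Now use $\|\hat A\|_{\rm S}\le\kappa$ and $\kappa\ge2$. ∎

**Lemma 6.** *Suppose that $|\Psi_0|\le1/4$ and $\sum_{k\ge0}2^{k+1}|Y\Psi_0^kG|\le1/2$. Then $\Psi=\Psi_0+GY$ satisfies*
$$|\Psi^k|\le(1+8|G||Y|)\,2^{-k}\qquad\text{for all }k\ge0.$$

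*Proof.* We have
$$\Psi^k=\Psi_0^k+\sum_{l<k}\Psi_0^{k-1-l}GY\Psi^l.$$
Multiply from the left by $Y$ and put $y_k=2^k|Y\Psi^k|$. Then $y_0=|Y|$ and $y_k\le|Y|+\frac12\max_{l<k}y_l$, so $y_k\le2|Y|$ for all $k$. Inserting this in the identity gives
$$|\Psi^k|\le4^{-k}+2|G||Y|\sum_{l<k}4^{-(k-1-l)}2^{-l}\le(1+8|G||Y|)\,2^{-k}.\qquad∎$$
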